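# An elementary proof of geometric triviality for the generic Painlevé equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagloo and Pillay proved that if several solutions of a generic Painlevé equation, together with their derivatives, are algebraically dependent, then two of them already are. Their proof uses the trichotomy theorem for differentially closed fields and the irreducibility theorems of the Japanese school. We give a short proof that uses neither. We show that every polynomial Hamiltonian system in the plane without invariant curves is geometrically trivial. We then exclude invariant curves for all six generic Painlevé systems by summing the residues of $x\,dy$.

## 1. Introduction

The Painlevé equations are

$$
\begin{aligned}
P_{I}:\quad y''&=6y^2+t,\\
P_{II}:\quad y''&=2y^3+ty+\alpha,\\
P_{III}:\quad y''&=\frac{y'^2}{y}-\frac{y'}{t}+\frac{\alpha y^2+\beta}{t}+\gamma y^3+\frac{\delta}{y},\\
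P_{IV}:\quad y''&=\frac{y'^2}{2y}+\frac32y^3+4ty^2+2(t^2-\alpha)y+\frac{\beta}{y},\\
P_{V}:\quad y''&=\Big(\frac1{2y}+\frac1{y-1}\Big)y'^2-\frac{y'}{t}+\frac{(y-1)^2}{t^2}\Big(\alpha y+\frac\beta y\Big)+\frac{\gamma y}{t}+\delta\frac{y(y+1)}{y-1},\\
P_{VI}:\quad y''&=\frac12\Big(\frac1y+\frac1{y-1}+\frac1{y-t}\Big)y'^2-\Big(\frac1t+\frac1{t-1}+\frac1{y-t}\Big)y'\\
&\qquad+\frac{y(y-1)(y-t)}{t^2(t-1)^2}\Big(\alpha+\frac{\beta t}{y^2}+\frac{\gamma(t-1)}{(y-1)^2}+\frac{\delta t(t-1)}{(y-t)^2}\Big).
\end{aligned}
$$

An equation is *generic* if its complex parameters are algebraically independent over $\mathbb Q$. All fields have characteristic zero. Solutions may lie in any differential extension field, for example a field of meromorphic functions on a disc.

**Theorem 1 (Nagloo–Pillay [1]).** *Fix a generic Painlevé equation and a differential field $K\supseteq\mathbb C(t)$.*

1. *(Strong minimality.) For every solution $y$, the transcendence degree of $K(y,y')$ over $K$ is $0$ or $2$.*
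2. *(Geometric triviality.) Let $y_1,\dots,y_n$ be solutions, $n\ge2$. If $y_1,y_1',\dots,y_n,y_n'$ are algebraically dependent over $K$, then so are $y_i,y_i',y_j,y_j'$ for some $i<j$.*

### Previous work

The proof in [1] uses the Hrushovski–Sokolović trichotomy theorem, the theory of Manin kernels, and their definability in families. It also uses the irreducibility theorems of Nishioka, Umemura, Watanabe and others (see [2]), at both generic and special parameters.

Other proofs cover some of the families.

- Nishioka [3] treated $P_I$ directly. He proved more: distinct solutions and their derivatives are algebraically independent over $\mathbb C(t)$.
- Nagloo [4] proved geometric triviality of $P_{II}$ for $\alpha\notin\frac12+\mathbb Z$, combining Nishioka's method with the trichotomy. Eagles and Nagloo [5] have since classified the relations between generic solutions throughout the second family.
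- Freitag and Nagloo [6] reproved Theorem 1 for $P_{III},P_V,P_{VI}$. They use the model-theoretic theorem of Freitag, Jaoui and Moosa [7] and the classification of algebraic and Riccati solutions.

Nishioka's stronger conclusion was extended to all generic equations in [8], with Theorem 1 as an input. We neither use nor reprove that conclusion, or the absence of algebraic solutions.

### What is new

We prove both parts of Theorem 1, for all six families, without model theory, abelian varieties, specialization of parameters, or any earlier theorem about Painlevé equations.

Let $K$ be a differential field and $H\in K[x,y]$. Consider the system

$$y'=H_x,\qquad x'=-H_y. \tag{1}$$

We use Umemura's condition (J) in the following form.

> **(J)** There is no differential field $F\supseteq K$ and solution $(x,y)$ of (1) with $\operatorname{trdeg}_F F(x,y)=1$.

Call solutions $z_i=(x_i,y_i)$ *independent* if all their coordinates are algebraically independent over $K$.

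**Theorem 2.** *If $H$ satisfies* (J), *then any $n\geq 2$ pairwise independent solutions of* (1) *are independent.*

This general statement appears to be new. It has no genericity hypothesis. For the polynomial Hamiltonian forms of the Painlevé equations, it therefore confirms the guess in [1, §3.7] that strong minimality always implies geometric triviality.

Theorem 2 is proved in §2. In §§3–4 we verify (J) by one residue argument for all six families.

### Tools and credits

Besides the uniqueness of extensions of derivations to algebraic extensions, we use three textbook facts over an algebraically closed field.

- The field of Puiseux series is algebraically closed.
- The residues of a rational function of $y$ at finite points add up to the coefficient of $1/y$ in its expansion at infinity.
- An algebraic function of one variable with no finite poles and no finite branch points is a polynomial. Indeed, if it has $N$ sheets, Riemann–Hurwitz gives $-2\le-2N+(N-1)$, so $N=1$.

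The use of Puiseux expansions in Lemma 3(a) follows Nishioka [3] and Nagloo [4]. They apply it to the nonlinear equation. We apply it to a linear system, where no computation is needed. Jaoui [9] uses a related principle for invariant webs. Linearizing an algebraic relation by differential forms goes back to Ax [10]. The Hamiltonians in §3 are Okamoto's [11], up to normalization. The residue relation in §4 is an elementary counterpart of the link between periods, curves and Riccati solutions on spaces of initial conditions [12].

## 2. Condition (J) implies geometric triviality

Throughout this section $H$ satisfies (J).

**Lemma 3.** *Let $F\supseteq K$ be an algebraically closed differential field. Let $(x,y)$ be a solution of* (1) *with $x,y$ algebraically independent over $F$, and put $L=\overline{F(x,y)}$. Suppose that a column vector $f\in L^r$ satisfies $f'=Mf$.*

*(a) If the matrix $M$ has entries in $F[x,y]$, then so does $f$.*

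*(b) If $M$ has entries in $F$, then so does $f$.*

*Proof.* (a) Let $k=\overline{F(y)}\subset L$. Let $\partial$ be the derivation of $k$ that extends the derivation of $F$ and kills $y$. For $g\in k$ we have $g'=\partial g+H_x\,dg/dy$, so $k[x]$ is a differential ring.

Fix $a\in k$ and put $s=x-a$. Then $s$ does not divide $s'$ in $k[s]=k[x]$. Otherwise $k[s]/(s)$ would be a differential field containing the solution $(a,y)$, contrary to (J).

Embed $L$ over $k(x)$, in any way, into the field of Puiseux series in $s$ over $k$. By uniqueness of extensions, the derivation is computed termwise:

$$\Big(\sum g_\nu s^\nu\Big)'=\sum\big(g_\nu's^\nu+\nu g_\nu s's^{\nu-1}\big).$$

This derivation preserves $k[[s]]$. Since $s'$ has nonzero constant term, it sends a series of order $\nu\ne0$ to one of order $\nu-1$.

Suppose that some exponent in $f_i$ is not a nonnegative integer, and let $\nu$ be the least such exponent. Then the $j$-th derivative $f_i^{(j)}$ has order $\nu-j$ for all large $j$. But $f^{(j)}=M_jf$ for matrices $M_j$ over $F[x,y]\subset k[[s]]$, so these orders are bounded below. This is a contradiction.

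Thus $f_i$, as an algebraic function of $x$ over $k$, has no finite poles or branch points. Hence $f_i=\sum g_jx^j\in k[x]$. By symmetry, $f_i$ is also a polynomial in $y$ over $\overline{F(x)}$. So some power of $\partial/\partial y$ kills $f_i$, and therefore kills each $g_j$. Hence $g_j\in F[y]$.

(b) By (a), each $f_i$ lies in $F[x,y]$. Adjoin a row $c=(c_1,\dots,c_r)$ of indeterminates with $c'=-cM$. Then $P=\sum c_if_i\in F(c)[x,y]$ satisfies $P'=0$.

If some $f_i\notin F$, we can write $P=q^mQ$ in $F(c)[x,y]$ with $q$ irreducible, $m\ge1$ and $q\nmid Q$. From $mq'Q+qQ'=0$ we get $q\mid q'$. The fraction field of $F(c)[x,y]/(q)$ then contradicts (J). ∎

**Proposition 4.** *Let $z_1,\dots,z_n$ be independent solutions. Let $Z=(X,Y)$ be a solution that is algebraic over $K(z_1,\dots,z_n)$ but not over $K(z_2,\dots,z_n)$. Then $Z$ is algebraic over $K(z_1)$.*

*Proof.* Write $z_i=(u_{2i-1},u_{2i})$ and $L=\overline{K(u_1,\dots,u_{2n})}$. Let $\partial_a=\partial/\partial u_a$ act on $L$. Let $F_i\subset L$ be the algebraic closure of $K(z_j:j\ne i)$. Lemma 3 applies to each pair $(F_i,z_i)$. We apply it to the coefficients of the form $dX\wedge dY$, namely

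$$w_{ab}=\det(\partial_aZ,\partial_bZ).$$

Put $m_{ac}=\partial_a(u_c')$. By (1), the matrix $(m_{ac})$ is block diagonal, and its $i$-th $2\times2$ block has entries in $K[z_i]$ and trace zero. For $g\in L$ we have

$$\partial_a(g')-(\partial_ag)'=\sum_cm_{ac}\,\partial_cg, \tag{2}$$

because both sides are derivations in $g$ that agree on $K$ and on every $u_c$.

Since $Z$ solves (1), we have $\partial_a(Z')=T\,\partial_aZ$, where $T$ is the Jacobian matrix of (1) at $Z$. It contributes $(\operatorname{tr}T)\,w_{ab}=0$ to the derivative of $w_{ab}$. So (2) gives

$$w_{ab}'=-\sum_cm_{ac}w_{cb}-\sum_cm_{bc}w_{ac}. \tag{3}$$

By Lemma 3(a), every $w_{ab}$ lies in $F_1[u_1,u_2]$.

Equation (3) also gives $w_{12}'=-(m_{11}+m_{22})w_{12}=0$. By Lemma 3(b), $w_{12}$ lies in every $F_i$, so all its partial derivatives vanish. Since $dX\wedge dY$ is closed,

$$\partial_2w_{1b}-\partial_1w_{2b}=\partial_bw_{12}=0.$$

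Hence for each $b\ge3$ there is a polynomial $h_b\in F_1[u_1,u_2]$ with $\partial_1h_b=w_{1b}$ and $\partial_2h_b=w_{2b}$. For $a=1,2$, equations (2) and (3) give

$$\partial_a(h_b')=w_{ab}'+\sum_{c\le2}m_{ac}w_{cb}=-\sum_{c\ge3}m_{bc}\,\partial_ah_c .$$

The coefficients $m_{bc}$ here lie in $F_1$. Therefore

$$h_b'+\sum_{c\ge3}m_{bc}h_c\in F_1 .$$

So the vector $(1,h_3,\dots,h_{2n})$ satisfies a linear system over $F_1$. Lemma 3(b) gives $h_b\in F_1$, that is,

$$w_{1b}=w_{2b}=0\qquad(b\ge3). \tag{4}$$

Finally, $Z$ is not algebraic over $F_1$, so by (J) its coordinates are algebraically independent over $F_1$. Thus $\partial_1Z,\partial_2Z$ form a basis of $L^2$. Now (4) forces $\partial_bZ=0$ for all $b\ge3$, which means that $Z$ is algebraic over $K(z_1)$. ∎

*Proof of Theorem 2.* Suppose the solutions are dependent, and take a minimal dependent subfamily $z_1,\dots,z_m,Z$. Then $m\ge2$. By (J), $Z$ is algebraic over $K(z_1,\dots,z_m)$. By minimality, it is not algebraic over $K(z_2,\dots,z_m)$. Proposition 4 shows that the pair $z_1,Z$ is dependent, a contradiction. ∎

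## 3. The Painlevé Hamiltonians

All six Hamiltonians have the form

$$H=A\,x(x-b)+C,$$

where $A$, $Ab$ and $C$ are polynomials in $y$ over $\mathbb C(t)$. In the table, $\rho,\lambda,\mu$ are complex constants. There is also one complex constant $\theta_p$ for each zero $p$ of $A$. We put $\sigma=\sum_p\theta_p$, so $\sigma=0$ in case II.

| | $A$ | $b$ | $C$ |
|---|---|---|---|
| I | $\frac12$ | $0$ | $-2y^3-ty$ |
| II | $\frac12$ | $2y^2+t$ | $\rho y$ |
| III | $\frac{y^2}{t}$ | $\lambda t+\frac{\theta_0}{y}+\frac{\mu t}{y^2}$ | $\lambda\rho y$ |
| IV | $2y$ | $\frac y2+t+\frac{\theta_0}{y}$ | $\rho y$ |
| V | $\frac{y(y-1)^2}{t}$ | $\frac{\theta_0}{y}+\frac{\theta_1}{y-1}+\frac{\mu t}{(y-1)^2}$ | $\frac{\rho(\sigma-\rho)}{t}y$ |
| VI | $\frac{y(y-1)(y-t)}{t(t-1)}$ | $\frac{\theta_0}{y}+\frac{\theta_1}{y-1}+\frac{\theta_t}{y-t}$ | $\frac{\rho(\sigma-\rho)}{t(t-1)}y$ |

With $v=x-b/2$, system (1) becomes

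$$y'=2Av,\qquad v'=-A_yv^2+\tfrac14(Ab^2)_y-C_y-\tfrac12b_t .$$

When $A(y)\ne0$, eliminating $v$ gives the equivalent equation

$$y''=\frac{A_y}{2A}y'^2+\frac{A_t}{A}y'+A\Big(\tfrac12(Ab^2)_y-2C_y-b_t\Big).$$

Substituting from the table gives $P_I$ in case I, and the other five equations with these parameters:

| | $\alpha$ | $\beta$ | $\gamma$ | $\delta$ |
|---|---|---|---|---|
| II | $-\rho-\frac12$ | | | |
| III | $\lambda(\theta_0-2\rho-1)$ | $-\mu(\theta_0+1)$ | $\lambda^2$ | $-\mu^2$ |
| IV | $2\rho+1-\theta_0$ | $-2\theta_0^2$ | | |
| V | $\frac12(\sigma-2\rho)^2$ | $-\frac12\theta_0^2$ | $-\mu(\theta_1+1)$ | $-\frac12\mu^2$ |
| VI | $\frac12(\sigma-2\rho)^2$ | $-\frac12\theta_0^2$ | $\frac12\theta_1^2$ | $\frac12-\frac12(\theta_t+1)^2$ |

For a generic equation these relations can be solved for the new constants. There are as many new constants as old parameters, so the new ones are algebraically independent too. We need only the following consequence, which is vacuous in case I.

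> **(G)** The numbers $1$, $\rho$ and the $\theta_p$ are linearly independent over $\mathbb Q$, and $\lambda,\mu$ are nonzero where they occur.

## 4. Condition (J) from the residue theorem

**Proposition 5.** *Under* (G), *each of the six Hamiltonians satisfies* (J).

*Proof.* Suppose that a solution $(x,y)$ has transcendence degree $1$ over a differential field $F\supseteq\mathbb C(t)$. We may assume that $F$ is algebraically closed. Put $B=Ab$.

If $y\in F$, then $x\notin F$. The equation $y'=2Ax-B$ then forces $y$ to be a zero $p$ of $A$ with $p'+B(p)=0$. But the values of $p'+B(p)$ are

$$\mu\ \ (\mathrm{III});\qquad 2\theta_0\ \ (\mathrm{IV});\qquad \frac{\theta_0}{t},\ \mu\ \ (\mathrm V);\qquad \frac{\theta_0}{t-1},\ -\frac{\theta_1}{t},\ \theta_t+1\ \ (\mathrm{VI}),$$

and none of these is zero.

So $y$ is transcendental over $F$, and $x$ is an algebraic function of $y$, of some degree $N\ge1$. As before, let $\partial$ extend the derivation of $F$ to $\overline{F(y)}$ with $\partial y=0$. Then $-H_y=x'=\partial x+H_x\,dx/dy$. This is the Hamilton–Jacobi equation

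$$\frac{d}{dy}H(x,y)=-\partial x. \tag{5}$$

At each $p\in F\cup\{\infty\}$ the function $x$ has $N$ Puiseux expansions, all satisfying (5). For one such expansion, let $r$ be the coefficient of $1/(y-p)$, or of $1/y$ if $p=\infty$. The $N$ expansions add up to the expansion of the trace of $x$, which is a rational function of $y$. Hence

$$\sum_{\text{expansions at finite points}}r\;=\sum_{\text{expansions at }\infty}r. \tag{6}$$

We now find the possible values of $r$.

**Finite points.** For a zero $p$ of $A$, put $\varepsilon_p=1$ if $p=t$ or if $p$ is a double zero. Put $\varepsilon_p=0$ otherwise. We claim that

$$r=0,\qquad\text{or else}\qquad A(p)=0\ \text{ and }\ r=\theta_p+\varepsilon_p. \tag{7}$$

Let $s=y-p$. We may assume that $x$ has order $\nu\le-1$ in $s$, since otherwise $r=0$. We have $\partial x=\dot x-p'\,dx/ds$, where the dot differentiates the coefficients of the series. With $g=A(x-b)-p'$, equation (5) becomes

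$$\frac{d}{ds}(xg)=-\dot x-C_y. \tag{8}$$

The right side has order at least $\nu$, and $\nu+1\le0$. So $xg$ has order at least $\nu+1$. Thus

$$x=b+\frac{p'+g}{A},\qquad g=g_1s+\text{higher terms},\quad g_1\in F.$$

Since $x$ has a pole, $A(p)=0$.

If $p$ is a simple zero, then $r=\theta_p+p'/A_y(p)$. This equals $\theta_p$ for $p=0,1$, and $\theta_t+1$ for $p=t$.

If $p$ is a double zero, then $p'=0$, $A=s^2/t+\cdots$ and $x=\mu t s^{-2}+\cdots$. The coefficient of $s^{-2}$ in (8) gives $-\mu tg_1=-\mu$. So $r=\theta_p+tg_1=\theta_p+1$. This proves (7).

**At infinity.** Here we expand in descending powers of $y$, and $\partial$ acts on coefficients. We write $\deg$ for the largest exponent and dots for lower terms. Put $\varepsilon_\infty=1$ in cases II–IV and $\varepsilon_\infty=0$ in cases V and VI. We claim that

$$r\in\{\rho,\ \sigma-\rho-\varepsilon_\infty\}\ \text{ in cases II–VI},\qquad r=-\tfrac12\ \text{ in case I}. \tag{9}$$

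*Cases V and VI.* For some nonzero $e\in F$,

$$A=ey^3+\cdots,\qquad b=\sigma/y+\cdots,\qquad C=e\rho(\sigma-\rho)y.$$

If $d=\deg x>-1$, the left side of (5) has degree $2d+2>d$, which is impossible. So $x=r/y+\cdots$. The constant term of (5) gives $r(r-\sigma)+\rho(\sigma-\rho)=0$, whose roots are $\rho$ and $\sigma-\rho$.

*Cases II, III and IV.* Here $\deg A\le2$. With $e=1,\lambda,1$ respectively,

$$B=ey^2+\cdots,\qquad \partial b=e+\cdots,\qquad C=e\rho y.$$

Put $w=x-b$. Then (5) reads

$$\frac{d}{dy}(Axw)=-\partial x-e\rho=-\partial w-\partial b-e\rho. \tag{10}$$

Since $Ax-Aw=B$, one of $Aw$ and $Ax$ has degree at least $2$.

Suppose $\deg Aw\ge2$. If $d=\deg x>-1$, the left side of (10) has degree at least $d+1>\max(d,0)$, which is impossible. So $x=r/y+\cdots$ and $Aw=-ey^2+\cdots$. The constant term of (10) gives $r=\rho$.

Suppose $\deg Ax\ge2$. The same argument gives $w=r_1/y+\cdots$ and $Ax=ey^2+\cdots$. The constant term of (10) gives $r_1=-1-\rho$. So $r=\sigma+r_1=\sigma-\rho-1$.

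*Case I.* Equation (5) is $x\,dx/dy+\partial x=6y^2+t$. Comparing leading terms gives $x=ay^{3/2}+w$ with $a=\pm2$ and $\deg w<3/2$. Then

$$\frac{d}{dy}\Big(ay^{3/2}w+\tfrac12w^2\Big)+\partial w=t. \tag{11}$$

If $\deg w>-\frac12$, the left side has positive degree. So $\deg w\le-\frac12$, and $\frac{d}{dy}(ay^{3/2}w)-t$ has degree at most $-\frac12$. Hence $w=(t/a)y^{-1/2}+r/y+\cdots$. The coefficient of $y^{-1/2}$ in (11) gives $ar/2+1/a=0$, so $r=-\frac12$. This proves (9).

**Summing the residues.** In case I, equation (6) says $0=-N/2$, which is absurd.

In the other cases, (6), (7) and (9) give integers $n_p$ and $m$ with

$$\sum_{A(p)=0}n_p(\theta_p+\varepsilon_p)=(N-m)\rho+m(\sigma-\rho-\varepsilon_\infty).$$

By (G) we may compare coefficients. The coefficient of $\rho$ gives $m=N/2$, and that of $\theta_p$ gives $n_p=m$. What remains is

$$\frac N2\Big(\varepsilon_\infty+\sum_{A(p)=0}\varepsilon_p\Big)=0.$$

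Each $\varepsilon$ is $0$ or $1$, and in every case at least one equals $1$. This is a contradiction. ∎

*Proof of Theorem 1.* A solution $y$ of the Painlevé equation has $A(y)\neq0$, since the zeros of $A$ are poles of the equation. Put $x=(y'+B(y))/(2A(y))$. By §3, the pair $(x,y)$ solves (1), and $K(x,y)=K(y,y')$. By Proposition 5, condition (J) holds over $\mathbb C(t)$, and hence over $K$. This gives part 1, and Theorem 2 gives part 2. ∎

The proof shows that Theorem 1 holds under the weaker hypothesis (G).
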